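\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{times}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pD}{\partial\mathbb{D}}
\newcommand{\tphi}{{\tilde\phi}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[]{Complex interpolation of convex functions by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson, Cordero-Erausquin, Klartag and Rubinstein proved that the complex
interpolant of a measurable family of convex functions is harmonic along some
holomorphic disc through each point where it is finite. We give a short proof
of this theorem in its full generality. Holomorphicity is replaced by a
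quadratic penalty on finitely many moments. The errors made by a minimizer are
the coefficients of a polynomial, and testing the interpolant against this
polynomial gives the one estimate that is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and background on extremal discs}

Can the extremal discs of complex interpolation be found by least squares?
And what shows that they are extremal, when the boundary data are neither
smooth nor finite? We shall see that one elementary minimization problem
answers both questions.

\medskip
Let us first recall where these discs come from. Calder\'on's complex method
\cite{Cal} was extended by Coifman, Cwikel, Rochberg, Sagher and Weiss
\cite{CCRSW} to families of complex norms indexed by the boundary of the unit
disc $\DD$. In finite dimension, each point of $\DD\times\CC^n$ then lies on a
holomorphic graph along which the interpolated norm is constant.
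Alexander--Wermer \cite{AW} and S\l odkowski \cite{Sl86} found a counterpart
for sets: if a compact subset of $\pD\times\CC^n$ has convex fibers, then the
part of its polynomial hull over $\DD$ is a union of holomorphic graphs.
Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR} brought the
two themes together. They interpolate a measurable family of convex functions
$\{\phi_s\}_{s\in\pD}$ on $\CC^n$, and their main theorem provides holomorphic
graphs along which the interpolant is harmonic. Their results on hulls,
Legendre duality and the homogeneous complex Monge--Amp\`ere equation rest on
this theorem.

\medskip
The only proof we know in this generality is the original one
\cite[\S3]{BCKR}, which builds on work of S\l odkowski \cite{Sl90}. There, an
open convex subset of $L^1\times L^q$ is separated from an affine subspace. The
separating functional is normalized, represented by a pair of functions, and
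identified with a holomorphic disc. This gives an estimate involving the
Legendre transform $\phi^*$, which is converted into one for $\phi$ by
biconjugation, truncation and a measurable choice of almost maximizers. One
could quote instead Fenchel duality and Rockafellar's theorem on conjugates of
integral functionals \cite{R68}, but the separation and the selection would
then be inside the quoted results.

\medskip
The proof below needs none of these steps. Suppose that we look for a disc $F$
with $F(0)=w_0$. We minimize
\begin{equation}\label{intro}
\int_{\pD}\phi_s(u(s))\,d\sigma(s)+N\sum_{j=0}^N|a_j|^2,
\qquad a_j=\int_{\pD}s^j\,(u(s)-w_0)\,d\sigma(s),
\end{equation}
over functions $u$ on the circle, with no holomorphicity constraint. Here
$\sigma$ is normalized arc length. The derivative of the second term is given
by the polynomial
$$ f(t)=-2N\sum_{j=0}^N\overline{a_j}\,t^j. $$
Now the interpolant is defined as a supremum over holomorphic test functions,
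and $f$ is such a function. Inserting it shows at once that the minimum of
\eqref{intro} is at most the value of the interpolant at $(0,w_0)$. As
$N\to\infty$ the moments $a_j$ are forced to vanish, and the disc appears. For
instance, when $\phi_s(w)=|w|^2/2$ the minimizer is the constant
$u=\frac{2N}{2N+1}w_0$, the polynomial is $f=\bar u$, and the minimum
$\frac{N}{2N+1}|w_0|^2$ increases to $|w_0|^2/2$.

\medskip
The devices involved are classical, and our contribution is to apply them to
this theorem. Quadratic penalties go back to Courant \cite{Cou}, and reading
off a Lagrange multiplier from the errors of a penalized minimizer is the idea
of McShane's proof of the multiplier rule \cite{McS}. Imposing more and more
moment conditions on an integral functional with weakly compact level sets is
familiar from the work of Borwein and Lewis \cite{BL}. Our passage from an
integral minimum to a pointwise one is an easy case of the principle in
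\cite{R68}, and is proved directly. Lemma~\ref{lem:gap} condenses the
maximum principle argument of \cite[Lemmas 3.1 and 3.2]{BCKR}. The nonnegative
``gap'' on which it is based already occurs in \cite[\S4]{BCKR}. It also
appears in recent work of Yang and You \cite{YY}, who construct local leaves
for $C^2$ maximal plurisubharmonic functions in $\CC^2$ by a contraction in a
Hardy space.

\medskip
The statements are given in Section~\ref{sec:main}. The whole proof of the
theorem is in Section~\ref{sec:discs}, and two corollaries are derived in
Section~\ref{sec:dual}.

\section{Main results}\label{sec:main}

We keep the setting of \cite{BCKR}. Let $p\in(1,+\infty]$, and let
$q\in[1,+\infty)$ be the conjugate exponent. The boundary data is a Borel
function $\phi:\pD\times\CC^n\to\RR\cup\{+\infty\}$ whose fibers
$\phi_s=\phi(s,\cdot)$ are convex and lower semi-continuous. (The last
requirement is automatic when the fibers are finite.) It satisfies the
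\emph{$p$-uniform growth conditions} if there are $c,C,A>0$ such that, for all
$s$ and $w$,
\begin{equation}\label{growth}
\begin{array}{ll}
c|w|^p-A\le\phi_s(w)\le C|w|^p+A &\quad\text{if } p<\infty,\\[3pt]
\chi(c|w|)-A\le\phi_s(w)\le\chi(C|w|)+A &\quad\text{if } p=\infty.
\end{array}
\end{equation}
Here $\chi=0$ on $[0,1]$ and $\chi=+\infty$ on $(1,\infty)$. With
$z\cdot w=\sum z_jw_j$, the fiberwise Legendre transform is
$$ \phi_s^*(z)=\sup_{w\in\CC^n}\big\{\Re(z\cdot w)-\phi_s(w)\big\}. $$
It is a Borel function of $(s,z)$, by \eqref{rational} below, and
\eqref{growth} gives $-A\le\phi_s^*(z)\le C'|z|^q+A$ for some $C'$. Thus
$\phi_s^*(f(s))$ is integrable for every $f\in L^q(\pD,\CC^n)$.

The Poisson integral of a function $h$ on the circle is
$$ P[h](t)=\int_{\pD}P(t,s)\,h(s)\,d\sigma(s),
\qquad P(t,s)=\frac{1-|t|^2}{|s-t|^2}. $$
We write $\vec H^p$ for the Hardy space $H^p(\DD,\CC^n)$, whose elements are
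identified with their boundary values. The interpolant of $\phi$ is
\begin{equation}\label{deftilde}
\tphi(t,w)=\sup_{f\in\vec H^q}\Big\{\Re(f(t)\cdot w)-P[\phi_s^*(f(s))](t)\Big\},
\qquad (t,w)\in\DD\times\CC^n.
\end{equation}
In \cite{BCKR} it is first introduced as the supremum of the functions
$\Re(f(t)\cdot w)-P[\Re f_0](t)$, with $f\in\vec H^q$ and $f_0\in L^1$, whose
radial limits lie below $\phi_s$ for almost every $s$. That condition means
$\Re f_0(s)\ge\phi_s^*(f(s))$ almost everywhere, so the two descriptions agree,
as is noted there.

The following is \cite[Theorem 1]{BCKR}.

\begin{mainthm}\label{mainthm}
Assume that $\phi$ satisfies the $p$-uniform growth conditions, where
$1<p\le+\infty$. If $(t_0,w_0)\in\DD\times\CC^n$ and $\tphi(t_0,w_0)<\infty$,
then some $F\in\vec H^p$ satisfies $F(t_0)=w_0$ and
$$ \tphi(t,F(t))=P[\phi_s(F(s))](t)\qquad\text{for all } t\in\DD. $$
The integrand on the right is in $L^1$, so $\tphi$ is harmonic along the graph
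of $F$.
\end{mainthm}

The theorem says that \eqref{deftilde} agrees with the interpolant defined by
discs,
$$ \check\phi(t,w)=\inf\big\{P[\phi_s(F(s))](t)\;;\ F\in\vec H^p,\ F(t)=w\big\}, $$
where the Poisson integral may equal $+\infty$. We record this fact and the
duality that follows from it, see \cite[Corollaries 3 and 4]{BCKR}.

\begin{maincor}[``the hulls coincide'']\label{cor:hulls}
Under the assumptions of Theorem~\ref{mainthm} on $\phi$, we have
$\tphi=\check\phi=:[\phi]$ in $\DD\times\CC^n$. Moreover, it suffices to use
polynomials $f$ in \eqref{deftilde}.
\end{maincor}

\begin{maincor}[``duality'']\label{cor:dual}
If in addition $p<\infty$, then $[\phi^*]_t=([\phi]_t)^*$ for every $t\in\DD$.
\end{maincor}

\section{Existence of extremal discs}\label{sec:discs}

In this section we prove Theorem~\ref{mainthm}, for all $p$ at once. Besides
Fatou's lemma, we use two textbook facts.
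\begin{enumerate}
\item[(i)] For $1<r<\infty$, a decreasing sequence of nonempty, closed, bounded,
convex subsets of $L^r(\pD,\CC^n)$ has a common point. See
\cite[Corollary 3.22 and Theorem 4.10]{Bre}, or Remark~\ref{rem:compact} below.
\item[(ii)] A function $F\in L^p(\pD,\CC^n)$ belongs to $\vec H^p$ if and only
if $\int s^kF\,d\sigma=0$ for all $k\ge1$, and then $F(t)=P[F](t)$. If moreover
$f\in\vec H^q$, then $P[f\cdot F](t)=f(t)\cdot F(t)$. See
\cite[Chapter 3]{Dur}.
\end{enumerate}

We also note that the Legendre transform can be computed on a countable dense
set $Q\subset\CC^n$, which we fix once and for all:
\begin{equation}\label{rational}
\phi_s^*(z)=\sup_{w\in Q}\big\{\Re(z\cdot w)-\phi_s(w)\big\}.
\end{equation}
Indeed, by \eqref{growth} the concave function $g(w)=\Re(z\cdot w)-\phi_s(w)$
has a finite lower bound $-M$ on an open ball $B$ about the origin. For any $w$
and $0<\tau<1$, the ball $(1-\tau)w+\tau B$ contains a point of $Q$, and at
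that point $g\ge(1-\tau)g(w)-\tau M$. Now let $\tau\to0$.

Our first lemma reduces the theorem to an inequality at a single point.

\begin{lemma}\label{lem:gap}
Let $F\in\vec H^p$ be such that $\phi_s(F(s))$ is integrable. Then
$$ \delta(t):=P[\phi_s(F(s))](t)-\tphi(t,F(t)) $$
is nonnegative in $\DD$. If $\delta$ vanishes at one point, it vanishes
everywhere.
\end{lemma}

\begin{proof}
By \eqref{deftilde} and (ii), $\delta(t)=\inf_{f\in\vec H^q}P[D_f](t)$, where
$$ D_f(s)=\phi_s(F(s))+\phi_s^*(f(s))-\Re(f(s)\cdot F(s))\ge0. $$
Hence $0\le\delta(t)\le\delta(t_0)\cdot\max_{s}P(t,s)/P(t_0,s)$ for any
$t,t_0\in\DD$.
\end{proof}

Fix now $(t_0,w_0)$ with $m:=\tphi(t_0,w_0)<\infty$. Put
$d\omega=P(t_0,s)\,d\sigma(s)$, a probability measure comparable to $\sigma$,
and let $r=\min(p,2)$. For $u\in L^r=L^r(\pD,\CC^n)$ and integers $j\ge0$,
$N\ge1$, define
$$ I(u)=\int\phi_s(u(s))\,d\omega,\qquad
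a_j(u)=\int s^j\,(u(s)-w_0)\,d\omega\in\CC^n, $$
$$ E_N(u)=I(u)+N\sum_{j=0}^N|a_j(u)|^2. $$
Note that $E_N\ge I\ge-A$ and $E_N(0)<\infty$. Fact (i) applies to the level
sets $\{E_N\le b\}$, $b\in\RR$. They are convex because $E_N$ is. They are
bounded in $L^p$, hence in $L^r$, by the lower bound in \eqref{growth}. They
are closed because the $a_j$ are continuous and $I$ is lower semi-continuous,
as one sees by applying Fatou's lemma along an almost everywhere convergent
subsequence.

The heart of the matter is the following estimate.

\begin{lemma}\label{lem:key}
For every $N\ge1$ there is $u\in L^r$ with $E_N(u)\le m$.
\end{lemma}

Before proving it, let us see how it produces the disc.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The sets $\{E_N\le m\}$ decrease with $N$, and they are nonempty by
Lemma~\ref{lem:key}. By (i) they have a common point $F$. Then $F\in L^p$ and
$I(F)\le m$. Also $N|a_j(F)|^2\le m+A$ whenever $N\ge j$, so all the $a_j(F)$
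vanish. In other words,
$$ \int g(s)\,(F(s)-w_0)\,d\omega=0\qquad\text{for every polynomial } g. $$
For $k\ge1$, take $g(s)=s^{k-1}(s-t_0)(1-\bar t_0s)$, which equals
$s^k|s-t_0|^2$ on the circle. It cancels the denominator of the Poisson kernel
and leaves $\int s^kF\,d\sigma=0$. Thus $F\in\vec H^p$, and the choice $g=1$
gives $F(t_0)=w_0$. Finally, $I(F)\le m$ says that $\phi_s(F(s))$ is integrable
and that $\delta(t_0)\le0$. By Lemma~\ref{lem:gap}, $\delta\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Applying (i) to the sets $\{E_N\le\inf E_N+1/k\}$, we obtain a minimizer $u$ of
$E_N$. Set
$$ f(t)=-2N\sum_{j=0}^N\overline{a_j(u)}\,t^j,\qquad
\psi_s(w)=\phi_s(w)-\Re(f(s)\cdot w). $$
Let $v\in L^r$ with $I(v)<\infty$, and let $0<\tau<1$. Using the convexity of
$I$ and expanding the squares, we find
$$ 0\le E_N\big(u+\tau(v-u)\big)-E_N(u)
\le\tau\Big(I(v)-I(u)-\Re\int f\cdot(v-u)\,d\omega\Big)+O(\tau^2). $$
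Divide by $\tau$ and let $\tau\to0$. This gives
\begin{equation}\label{linearized}
\int\psi_s(u(s))\,d\omega\le\int\psi_s(v(s))\,d\omega .
\end{equation}
The left-hand side is finite, so \eqref{linearized} also holds when
$I(v)=\infty$.

Given $w\in Q$, let $v$ be equal to $w$ on the set
$\{s\,;\,\psi_s(w)<\psi_s(u(s))\}$ and to $u$ elsewhere. Then
\eqref{linearized} shows that this set has measure zero. Since $Q$ is
countable, \eqref{rational} yields
$$ \phi_s^*(f(s))=\sup_{w\in Q}\big\{-\psi_s(w)\big\}\le-\psi_s(u(s))
\qquad\text{for almost every } s. $$
We now use the polynomial $f$ as a test function in \eqref{deftilde}. As
$f(t_0)=\int f\,d\omega$,
\begin{align*}
m&\ge\Re(f(t_0)\cdot w_0)-\int\phi_s^*(f(s))\,d\omega\\
&\ge I(u)-\Re\int f\cdot(u-w_0)\,d\omega
\;=\;I(u)+2N\sum_{j=0}^N|a_j(u)|^2\;\ge\;E_N(u).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:compact}
No separation theorem is concealed in (i), which follows from the nearest point
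argument used in Hilbert spaces. With the norm
$\|u\|^r=\sum_i\int|u_i|^r\,d\sigma$, the space $L^r$ is uniformly convex
\cite{Cla}. For $p\ge2$ we have $r=2$, and this is the parallelogram law. Call
the sets $K_k$, let $d_k=\inf_{K_k}\|\cdot\|$, and pick $u_k\in K_k$ with
$\|u_k\|\le d_k+1/k$. The numbers $d_k$ increase to a finite limit, and
$\|(u_k+u_l)/2\|\ge d_k$ for $l\ge k$. Therefore $(u_k)$ is a Cauchy sequence,
and its limit lies in every $K_k$.
\end{remark}

\section{Equality of hulls and duality}\label{sec:dual}

The two corollaries now follow in a few lines.

\begin{proof}[Proof of Corollary~\ref{cor:hulls}]
Fix $(t_0,w_0)$, and let $m'$ be the supremum in \eqref{deftilde} taken over
polynomials only. Then $m'\le\tphi(t_0,w_0)\le\check\phi(t_0,w_0)$, the second
inequality being a consequence of Lemma~\ref{lem:gap}. If $m'=\infty$ we are
done. Otherwise, observe that the only test functions used in
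Lemma~\ref{lem:key} were polynomials, so that lemma holds with $m'$ in place of
$m$. The proof of Theorem~\ref{mainthm} then gives $F\in\vec H^p$ with
$F(t_0)=w_0$ and $I(F)\le m'$. Hence $\check\phi(t_0,w_0)\le m'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Since $1<p<\infty$, the function $\phi^*$ satisfies the $q$-uniform growth
conditions with $q>1$, and $\phi_s^{**}=\phi_s$ by
\cite[Theorem 12.2]{Rock}. Computing $[\phi]$ as $\check\phi$, we get
$$ ([\phi]_t)^*(z)=\sup_{F\in\vec H^p}
\Big\{\Re(z\cdot F(t))-P[\phi_s(F(s))](t)\Big\}. $$
The right-hand side is formula \eqref{deftilde} for the boundary data $\phi^*$.
\end{proof}

\begin{remark}
The same proof covers any superlinear growth. Replace \eqref{growth} by the
assumptions that $\phi$ is bounded above on $\pD\times B$ for some ball $B$
about the origin, and that $\phi_s(w)\ge\theta(|w|)-A$, where $\theta\ge0$ and
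$\theta(x)/x\to\infty$ as $x\to\infty$. Then $\phi^*$ is bounded on bounded
sets, and we may define $\tphi$ by \eqref{deftilde} with $f\in\vec H^\infty$.
In $L^1$, the level sets of $E_N$ are closed, convex, bounded and uniformly
integrable. They are thus weakly compact, by the Dunford--Pettis theorem
\cite[Theorem 4.30]{Bre}. With this in place of (i), the argument of
Section~\ref{sec:discs} gives the conclusion of Theorem~\ref{mainthm} with
$F\in\vec H^1$.
\end{remark}

\end{document}
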